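# Universal families of quantum semisimple coadjoint orbits over $\mathbb Z[q,q^{-1}]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the 2-cocycle twists of the representation category of a Levi subalgebra, viewed as a module category over Lusztig's quantum group, over an arbitrary commutative ring and for an arbitrary invertible $q$. In every type they are the points of an affine scheme over $\mathbb Z[q,q^{-1}]$, and this scheme carries a universal 2-cocycle. In simply laced types it is cut out, inside a non-resonant locus, by explicit quadrics. For the Cartan subalgebra in any type it is cut out by rank two braid relations. Hoshino's formal polynomial family is one pull-back of the universal family.

## 1. Introduction

A homogeneous space can be quantized together with its equivariant vector bundles. For a semisimple coadjoint orbit $L_S\backslash G$ these bundles are the representations of the Levi subgroup $L_S$. Such a quantization is given by a 2-cocycle, that is, a new associativity constraint for the action of the representations of quantum $G$ on those of quantum $L_S$. The first examples are the Podleś spheres [Pod87].

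Donin [Don01] identified the equivariant Poisson brackets on $L_S\backslash G$ with the points of an affine variety $X_{L_S\backslash G}$. Its coordinates $\varphi_\alpha$ are indexed by the roots outside $R_S$, and its main relation is
$$\varphi_\alpha\varphi_\beta+1=\varphi_{\alpha+\beta}(\varphi_\alpha+\varphi_\beta).$$
He also classified the formal quantizations by formal paths in this variety. Generic brackets were quantized through generalized Verma modules in [EEM07, Mud07], and De Commer [DC13] reached degenerate parameters by deforming the enveloping algebra. Hoshino [Hos24, Section 5] then constructed a single 2-cocycle with coefficients in $\mathcal O(X_{L_S\backslash G})[[h]]$, in characteristic zero.

The closest later work is [Hos25], which treats a field of characteristic zero with $q$ not a root of unity. It constructs module categories at the non-resonant points of $X_{L_S\backslash G}$ in every type, and shows that the list is complete in type A. For $SL_2$ see also [EO04].

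In the settings of [Hos24, Hos25] the representation categories are semisimple. The algebras of [Hos24] exist over Lusztig's ground ring, but the 2-cocycle is obtained only formally. We construct and classify 2-cocycles over $\mathcal A=\mathbb Z[q,q^{-1}]$. This includes roots of unity of every order, positive characteristic and non-reduced rings.

### Contents of this paper

To a 2-cocycle over a commutative $\mathcal A$-algebra $k$ we attach scalars $x_\alpha$, $\alpha\in R\setminus R_S$. They satisfy

1. $x_\alpha+x_{-\alpha}=[2]_{q_\alpha}$, and $[n]_{q_\alpha}x_\alpha-[n-1]_{q_\alpha}$ is invertible for all $n\in\mathbb Z$.

The main result, Theorem 5.2, says that these scalars are a complete invariant, and that their possible values are the $k$-points of an affine scheme $\mathcal X_S$ carrying a universal 2-cocycle. It has no hypothesis on $\mathfrak g$, $S$, $k$ or $q$. In simply laced types $\mathcal X_S$ is defined by (1) and the following relations (Theorem 6.5):

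2. $x_\alpha x_\beta-1=x_{\alpha+\beta}(x_\alpha+x_\beta-[2]_q)$ when $\alpha,\beta,\alpha+\beta\in R\setminus R_S$,
3. $x_\alpha x_{\alpha+\gamma}=[2]_qx_\alpha-1$ when $\gamma\in S$ and $\alpha,\alpha+\gamma\in R\setminus R_S$.

In all types we describe $\mathcal X_\emptyset$ by rank two braid relations (Theorem 6.2), and show that $\mathcal X_S$ contains the closure of the generalized Verma family (Theorem 6.3). Outside simply laced types we do not reduce the equations to a finite list.

Section 2 fixes the setting. Section 3 attaches a dynamical Weyl group to an arbitrary 2-cocycle. Section 4 recovers the cocycle from this group by a Gauss decomposition. Section 5 constructs the universal family, and Section 6 studies its base.

Several tools come from earlier work. Our rank one operators are, up to normalization, those of Etingof and Varchenko [EV02], which go back to extremal projectors. They deduce a tensor product formula for these operators from the fusion operator, and we use that implication in reverse. Normalizing a cocycle on Cartan products of highest weight modules follows [NT12]. Recovering a module category from an algebra follows [Ost03].

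## 2. Preliminaries

Let $\mathfrak g$ be a semisimple Lie algebra with roots $R$, simple roots $\alpha_i$, fundamental weights $\varpi_i$, lattices $Q\subset P$, Weyl group $W$ and open dominant chamber $C\subset P\otimes\mathbb R$. Short roots have square length 2, and $q_\alpha=q^{(\alpha,\alpha)/2}$. We write $[n]$ for the symmetric quantum integer when its base is clear.

Fix a set $S$ of simple roots, with subsystem $R_S$ and Weyl group $W_S$. Let $P_S^+$ be the set of $S$-dominant weights and $P_0$ the set of weights orthogonal to $S$. Put $W^S=\{w\mid w^{-1}S\subset R^+\}$. The chambers $wC$ with $w\in W^S$ are those in the $S$-dominant cone. The longest element of $W^S$ is denoted by $w^S$, and $(w^S)^{-1}S$ consists of simple roots.

### 2.1. Modules over the restricted integral form

Let $I$ be a set of simple roots. An object of $\operatorname{Rep}_kL_I$ is a finitely generated $P$-graded $k$-module with an action of Lusztig's divided powers $E_i^{(n)},F_i^{(n)}$, $\alpha_i\in I$. In other words, it is a unital module over the modified form. We write $G$ when $I$ contains all simple roots, and $L$ for $L_S$. The positive and negative parts for $G$ are $U^\pm$. The coproduct sends $E_i$ to $E_i\otimes K_i+1\otimes E_i$ and $F_i$ to $F_i\otimes1+K_i^{-1}\otimes F_i$.

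A weight vector is *$I$-singular* if all $E_i^{(n)}$ with $n>0$ and $\alpha_i\in I$ kill it. It is *$I$-invariant* if moreover its weight is orthogonal to $I$. We write $V^{\rm inv}$ for the span of the $S$-invariant vectors, and $V^L$ for its weight zero part. A *lattice* is the base change of a module which is free over $\mathcal A$.

We use the following standard facts. See [Lus93, 23.3, 29, 31.2, 39] and [Lus09, Dot03, Jan96, KS97].

**(F1)** Let $\Delta_I(\Lambda)$ and $\bar\Delta_I(\Lambda')$ be the Weyl modules generated by a highest vector $v_\Lambda$ of weight $\Lambda$ and a lowest vector $\bar v_{\Lambda'}$ of weight $-\Lambda'$. Their tensor product is a lattice. It is presented by one generator, killed by $F_i^{(n)}$ for $n>(\Lambda,\alpha_i^\vee)$ and by $E_i^{(n)}$ for $n>(\Lambda',\alpha_i^\vee)$. Thus every module is a quotient of a lattice, and $I$-singular vectors of weight $\Lambda$ correspond to maps from $\Delta_I(\Lambda)$. We omit $I$ for $G$.

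**(F2)** Modules are comodules over the integral coordinate algebra, which is the union of the duals of the generalized $q$-Schur algebras. These algebras are free over $\mathcal A$. Hence a family of $k$-linear operators on lattices, natural for morphisms defined over $\mathcal A$, extends uniquely to a natural family on all modules.

**(F3)** There are natural bijections $T_w\colon V_\mu\to V_{w\mu}$. If $w\alpha_i=\alpha_j$, then $T_w$ intertwines $E_i^{(n)},F_i^{(n)}$ with $E_j^{(n)},F_j^{(n)}$. The extremal vector obtained from $v_\Lambda$ by applying maximal divided powers of the $F_i$ along a reduced word does not depend on the word.

**(F4)** For $\mathfrak{sl}_2$ let $\mathsf V$ have basis $v_+$, $v_-=Fv_+$. Write $v_{+-}=v_+\otimes v_-$ and $v_{-+}=v_-\otimes v_+$. The invariant vector of $\mathsf V\otimes\mathsf V$ is $\iota=v_{-+}-qv_{+-}$. The invariant form satisfies $\mathrm{ev}(v_{+-})=1$ and $\mathrm{ev}(\iota)=-[2]$. The coordinate algebra is generated by the matrix coefficients of $\mathsf V$, subject to the invariance of $\iota$ and $\mathrm{ev}$. Put $\mathsf c=\langle v_-^*,\cdot\,v_+\rangle$ and $\mathsf b=\langle v_+^*,\cdot\,v_-\rangle$. The monomials $\mathsf c^l\mathsf b^m$ form a basis of the span of the matrix coefficients between opposite weights. The $q$-Schur algebra $S_k(2,m)$ acts faithfully on $\mathsf V^{\otimes m}$.

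We also use that the inverse of an automorphism of a finitely generated module is a polynomial in it, by Cayley–Hamilton.

### 2.2. Top layers

Given $I$, choose $\zeta_I\in\bar C$ with $\zeta_I^\perp\cap P=\mathbb RI\cap P$, and give the weight $\mu$ the *degree* $(\zeta_I,\mu)$. An $L_I$-module $M$ is the direct sum of its homogeneous components $M_d$. The *top* and *bottom layers* of a $G$-module $Z$ are its components of largest and smallest degree. Let $Z^{>d}$ be the $G$-submodule generated by the components of degree greater than $d$.

**Lemma 2.1.** *Let $N\in\operatorname{Rep}_kL_I$ be homogeneous, with $(\mu,\alpha_i^\vee)\ge m\ge0$ for all its weights $\mu$ and all $\alpha_i\notin I$.*

*(i) There is a $G$-module $\mathbb DN$, generated by its top layer $N$, such that every $L_I$-map from $N$ to the top layer of a $G$-module extends to $\mathbb DN$.*

*(ii) Let $Z=\mathbb DN\otimes V$, with $m$ large in terms of $V$. Then $Z^{>d}=U^-(N\otimes V)_{>d}$ and $(Z/Z^{>d})_d\cong(N\otimes V)_d$ for all $d$.*

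*The mirror statements hold for bottom layers, with $V$ on the left.*

*Proof.* Let $\operatorname{ind}N$ be the parabolically induced module. Consider the span of the vectors $F_i^{(n)}v$, where $v\in N_\mu$, $\alpha_i\notin I$ and $n>\mu_i=(\mu,\alpha_i^\vee)$. It is stable under $E_j^{(l)}$ for $j\ne i$. It is also stable under $E_i^{(l)}$, since
$$E_i^{(l)}F_i^{(n)}v=\begin{bmatrix}\mu_i-n+l\\ l\end{bmatrix}F_i^{(n-l)}v$$
vanishes when $n-l\le\mu_i$. So its $U^-$-span is a submodule. Let $\mathbb DN$ be the quotient. By (F1) it lies in $\operatorname{Rep}_kG$ and satisfies (i).

Statement (ii) holds for $\operatorname{ind}N\otimes V\cong\operatorname{ind}(N\otimes V)$ by right exactness of induction. For large $m$, the kernel of the map onto $Z$ lies in degrees below those of $N\otimes V$. ∎

From now on $\zeta=\zeta_S$ and $\eta=\zeta_\emptyset$. Degrees refer to $\zeta$ unless another $I$ is specified. Weights are totally ordered by $\eta$.

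### 2.3. 2-cocycles and their parameters

**Definition 2.2.** A *2-cocycle* over $k$ is a natural family of $L$-automorphisms $\Psi_{V_1,V_2,M}$ of $V_1\otimes V_2\otimes M$, for $V_j\in\operatorname{Rep}_kG$ and $M\in\operatorname{Rep}_kL$. It is the identity when $V_1$ or $V_2$ is $k$, and it satisfies
$$\Psi_{V_1\otimes V_2,V_3,M}\,\Psi_{V_1,V_2,V_3\otimes M}=\Psi_{V_1,V_2\otimes V_3,M}\,(1\otimes\Psi_{V_2,V_3,M}).\tag{2.1}$$

By (F2), a 2-cocycle is a family of matrices over $k$ satisfying polynomial identities. In particular it can be transported along ring homomorphisms.

Let $\mathcal C_k$ be the rigid category of $G$-modules which are projective over $k$. Let $\mathcal M_k$ consist of the finite direct sums of homogeneous components of the modules $V\otimes k_\lambda$, with $V\in\mathcal C_k$ and $\lambda\in P_0$. It contains the Weyl modules of $L$. Over a field it is all of $\operatorname{Rep}_kL$, by Lemma 2.1.

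A 2-cocycle makes $\mathcal M_k$ a $\mathcal C_k$-module category. Two 2-cocycles are *equivalent* if there is a $k$-linear equivalence of these module categories which fixes the isomorphism class of every object.

Let $\alpha\in R\setminus R_S$. The hyperplane $\alpha^\perp$ meets the open $S$-dominant cone, so $\alpha=w\alpha_i$ for some $w\in W^S$. Put $V=\Delta(\varpi_i)$, and write the braiding of $V\otimes V$ as
$$\check R=q^{(\varpi_i,\varpi_i)}(1-q_\alpha^{-1}\Omega).$$
Here $\Omega$ is a $G$-map defined over $\mathcal A$. Over $\mathbb Q(q)$ it acts by $0$ on the component of highest weight $2\varpi_i$, and by $[2]_{q_\alpha}$ on that of highest weight $2\varpi_i-\alpha_i$.

Let $v,v'\in V$ generate the weight spaces of $w\varpi_i$ and $w\varpi_i-\alpha$. Then $Y=k\,v\otimes v'\oplus k\,v'\otimes v$ is a weight space consisting of $S$-singular vectors.

**Definition 2.3.** The *parameter* $x_\alpha(\Psi)$ is the diagonal entry at $v'\otimes v$ of $\Psi_{V,V,k}^{-1}\Omega\Psi_{V,V,k}|_Y$.

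Proposition 3.2 will show that the choice of $(w,i)$ is irrelevant. Equivalent cocycles have the same parameter. Indeed, $Y$ is a Hom space from a Weyl module to $V\otimes(V\otimes k)$, and its two lines are distinguished by the degree of $V\otimes k$.

For $x\in k$ put $a_x(n)=[n]x-[n-1]$. This is the solution of $a(n+1)+a(n-1)=[2]a(n)$ with $a(0)=1$ and $a(1)=x$. When all its values are invertible, put $r_x(n)=-a_x(n)/a_x(n-1)$. For $x_\alpha$, with base $q_\alpha$, we write $a_\alpha$ and $r_\alpha$.

A family $(x_\alpha)$ satisfying condition (1) of the Introduction is called *regular*. Regular families are the $k$-points of the ring
$$\mathcal P_S=\mathcal A[x_\alpha,\ a_\alpha(n)^{-1}\mid\alpha\in R^+\setminus R_S,\ n\in\mathbb Z].$$

## 3. The dynamical Weyl group of a 2-cocycle

### 3.1. Straightening maps

Fix a 2-cocycle $\Psi$. For $\nu\in P_S^+$ put
$$H_\nu(V)_\mu=\operatorname{Hom}_L\big(\Delta_S(\nu+\mu),V\otimes\Delta_S(\nu)\big),$$
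which is zero if $\nu+\mu\notin P_S^+$. We call $\nu$ the *base*. For $y_2\in H_\nu(V_2)_{\mu_2}$ and $y_1\in H_{\nu+\mu_2}(V_1)$ put
$$y_1*y_2=\Psi\circ(1\otimes y_2)\circ y_1\in H_\nu(V_1\otimes V_2).$$
This product is natural, and it is associative by (2.1).

Suppose that $\xi\in P\otimes\mathbb R$ is positive on $S$ and that $\mu$ maximizes $(\xi,\cdot)$ on the weights of $V$. Then $H_\nu(V)_\mu=V_\mu\otimes v_\nu$. On such $\xi$-maximal parts the product is a restriction of $\Psi$, so it is bijective.

**Proposition 3.1.** *For $w\in W^S$ and all $\nu$, there are generators $e_\Lambda^w$ of $H_\nu(\Delta(\Lambda))_{w\Lambda}$ and natural linear maps $t_w\colon H_\nu(V)_{w\mu}\to V_\mu$ with the following properties.*

*(i) $t_w(e^w_\Lambda)=v_\Lambda$.*

*(ii) $t_w(y_1*y_2)$ equals $t_wy_1\otimes t_wy_2$ plus terms of strictly higher $V_1$-weight.*

*(iii) Let $\xi\in w\bar C$ be orthogonal to $S$. Suppose $y=\Psi\circ y'\in H_\nu(V_1\otimes V_2)$, where all $V_1$-weights $\mu_1$ in the image of $y'$ satisfy $(\xi,\mu_1)=d$. Then all $V_1$-weights $\mu$ in $t_wy$ satisfy $(\xi,w\mu)\ge d$.*

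*Proof.* Order $P_S^+$ by $\nu\preceq\nu+w\Lambda$ for $\Lambda$ dominant. This poset is directed, so its $k^\times$-valued 1-cocycles and 2-cocycles are coboundaries. Hence the generators can be chosen so that $e_{\Lambda'}*e_\Lambda$ is the image of $e_{\Lambda'+\Lambda}$ under $\Delta(\Lambda'+\Lambda)\to\Delta(\Lambda')\otimes\Delta(\Lambda)$.

Take $I=\emptyset$. Given $z\in H_\nu(Z)_{w\kappa}$ with $\kappa$ dominant, let $\bar z$ be its image in $H_\nu(\bar Z)$, where $\bar Z=Z/Z^{>(\eta,\kappa)}$. The weight $w\kappa$ is $w\eta$-maximal in $\bar Z$. By (F3) there is a unique $f\colon\Delta(\kappa)\to\bar Z$ with $f(e_\kappa)=\bar z$. Call $f(v_\kappa)$ the *symbol* of $z$. It is natural in $Z$.

For large $\Lambda$, define $t_wy$ by requiring that the symbol of $z=e_\Lambda*y$ be the class of $v_\Lambda\otimes t_wy$. Lemma 2.1(ii) makes this well defined. In $\Delta(\Lambda')\otimes\bar Z$, the image of $e_{\Lambda'+\Lambda}*y$ is $(1\otimes f)(e_{\Lambda'}*e_\kappa)$, whose symbol is $v_{\Lambda'}\otimes f(v_\kappa)$. So $t_w$ does not depend on $\Lambda$. Property (i) is immediate.

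For the rest, put $Z=\Delta(\Lambda)\otimes V_1$. Let $V_1'\subset V_1$ be a $U^+$-stable sum of weight spaces, and put $Z'=U^-(v_\Lambda\otimes V_1')$. The image of $Z'\otimes V_2$ in $Z\otimes V_2$ is $U^-(v_\Lambda\otimes V_1'\otimes V_2)$. Hence the symbol of $e_\Lambda*y$, computed in $(Z/Z')\otimes V_2$, is the class of $t_wy$ in $(V_1/V_1')\otimes V_2$.

For (ii), let $V_1'$ consist of the weights above that of $t_wy_1$, and let $f$ be the map attached to $e_\Lambda*y_1$. The image of $e_\Lambda*y_1*y_2$ is $(f\otimes1)(e_\kappa*y_2)$, and its symbol is $t_wy_1\otimes t_wy_2$.

For (iii), let $V_1'$ consist of the weights with $(\xi,w\mu)\ge d$. With $M=\Delta_S(\nu)$, equation (2.1) gives
$$e_\Lambda*y=\Psi_{Z,V_2,M}\,\Psi_{\Delta(\Lambda),V_1,V_2\otimes M}\,(1\otimes y')\,e_\Lambda .$$
The second factor preserves the $\xi$-grading of $V_2\otimes M$, by naturality. So $\Psi_{Z,V_2,M}$ is applied to vectors whose $Z$-weights have $\xi$-value $(\xi,w\Lambda)+d$. The $T_w^{-1}$-translates of these weight spaces lie in $Z'$, hence so do the weight spaces themselves. Therefore $e_\Lambda*y$ vanishes in $(Z/Z')\otimes V_2$. ∎

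### 3.2. Crossing a wall

Suppose all $a_x(n)$ are invertible. Define a functional on the coordinate algebra of $SL_2$ by
$$A_x(n)(\mathsf c^l\mathsf b^m)=(-1)^m\frac{a_x(n)}{a_x(n-m)},\tag{3.1}$$
and by zero on matrix coefficients between non-opposite weights. It acts on every $\mathfrak{sl}_2$-module and reverses weights. It sends a singular vector $v$ of weight $m$ to $F^{(m)}v$.

On $\mathsf V\otimes\mathsf V$ it fixes $\iota$ and $\mathrm{ev}$, and the coefficient of $v_{-+}$ in $A_x(n)v_{+-}$ is $r_x(n)$. Hence
$$A_x(n)=1+r_x(n)FE\quad\text{on }(\mathsf V\otimes\mathsf V)_0.\tag{3.2}$$
By (F1), the same formula holds on any vector of weight zero killed by all $E^{(l)},F^{(l)}$ with $l\ge2$.

By (3.2), $A_x(0)^{-1}v_{+-}$ is a unit multiple of $v_{+-}-r_x(0)\iota$. The operator $[2]-FE$ sends $v_{+-}$ to $-\iota$ and has trace $[2]$ on $(\mathsf V\otimes\mathsf V)_0$. Since $[2]+r_x(0)^{-1}=x$, we obtain:

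> $(\ast)$ In the basis $v_{+-},\,A_x(0)^{-1}v_{+-}$, the second diagonal entry of $[2]-FE$ is $x$.

We write $A_{i,\alpha}(\nu)$ for $A_{x_\alpha}((\nu,\alpha^\vee))$ acting through $E_i,F_i$.

**Proposition 3.2.** *The family $x=x(\Psi)$ is well defined and regular. Let $w\in W^S$ and $\alpha=w\alpha_i$.*

*(i) If $\alpha\notin R_S$, then $ws_i\in W^S$, and there is a function $g\colon P_S^+\to k^\times$ such that*
$$t_{ws_i}=\frac{g(\nu+\mu)}{g(\nu)}\,A_{i,\alpha}(\nu)\,t_w\quad\text{on }H_\nu(V)_\mu.$$

*(ii) If $\alpha\in S$ and $\nu\in P_0$, the weight vectors in the image of $t_w$ are $\alpha_i$-singular.*

*Proof.* Take $I=\{\alpha_i\}$ and write $s=s_i$. Assume first that $\alpha\notin R_S$.

*Step 1: top layers.* The vector $w\zeta_I=ws\zeta_I$ is positive on $S$. If $N$ is the top layer of $V$, then $T_w$ identifies $N$ with the $w\zeta_I$-maximal part $H_\nu[N]$ of $H_\nu(V)$. By Lemma 2.1(i), the product and the maps $t_w,t_{ws}\colon H_\nu[N]\to N$ are natural in $N$.

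View $\mathsf V$ as the top layer of $\Delta(\varpi_i)$. Call $N$ *basic* if it is a tensor product of copies of $\mathsf V$ and dominant characters of $L_I$. We claim that $t_w$ is bijective for basic $N$. By Proposition 3.1(i) and (ii), only the lower weight of $\mathsf V$ needs checking.

Let $y_\pm$ denote generators of the two lines of $H[\mathsf V]$, at the appropriate bases. Let $y_\delta$ generate $H[k_\delta]$, where $\delta=2\varpi_i-\alpha_i$. The map $(1\otimes\mathrm{ev})(\iota\otimes1)$ is invertible, and it sends $y_\delta*y_-$ to a multiple of $y_-*\mathrm{ev}(y_+*y_-)$. So $\mathrm{ev}(y_+*y_-)$ is a generator. Its image under $t_w$ is $\mathrm{ev}(t_wy_+\otimes t_wy_-)$, so $t_wy_-$ is a generator. This proves the claim, and the same argument applies to $t_{ws}$.

*Step 2: the transition operator.* Write $t_{ws}(e^w_\Lambda)=\phi(\Lambda,\nu)F_i^{(m)}v_\Lambda$, where $m=(\Lambda,\alpha_i^\vee)$. By Step 1 and Proposition 3.1(ii), $\phi$ is a $k^\times$-valued 1-cocycle on the directed poset used above. So $\phi(\Lambda,\nu)=g(\nu+w\Lambda)/g(\nu)$ for some $g$. Rescale $t_{ws}$ by $g(\nu)/g(\nu+\mu)$, and put $B(\nu)=t_{ws}t_w^{-1}$ on basic modules. Proposition 3.1(ii) gives
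$$B_{N_1\otimes N_2}(\nu)=u'\,\big(B_{N_1}(\nu+w\mu_2)\otimes B_{N_2}(\nu)\big)\,u.\tag{3.3}$$
Here $\mu_2$ is the weight in $N_2$, and $u-1$, $u'-1$ strictly raise the weight in $N_1$.

The operator $B$ is trivial on characters. Moving a character $k_\Lambda$ from the right of $N$ to its left gives $B(\nu+w\Lambda)=B(\nu)$. So $B$ depends only on $n=(\nu,\alpha^\vee)$. Every integer $n$ occurs, because $w\varpi_i$ and $ws\varpi_i$ lie in $P_S^+$.

We have $B(n)v_+=v_-$ and $B(n)v_-=r(n)v_+$ for a unit $r(n)$. The argument for (3.2) shows that $B(n)=1+r(n)FE$ on $(\mathsf V\otimes\mathsf V)_0$. Taking determinants in (3.3) on this space gives
$$1+[2]r(n)=-r(n)r(n+1).$$
Define $a$ by $a(0)=1$ and $r(n)=-a(n)/a(n-1)$. The last equation is the recursion for $a$, so $a=a_{x'}$ for some $x'\in k$.

The operators $B(n)$ on the powers $\mathsf V^{\otimes m}$ commute with all insertions of $\iota$ and $\mathrm{ev}$. By (F4) they define a functional on the coordinate algebra. The corner entries of (3.3) give
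$$B(n)(\mathsf cf)=B(n)(f),\qquad B(n)(f\mathsf b)=r(n)B(n-1)(f).$$
Hence $B(n)=A_{x'}(n)$. By the faithfulness in (F4), every top layer is a subquotient of a sum of basic modules. So $t_{ws}=A_{x'}(n)t_w$ on all top layers, and $A_{x'}(n)$ is invertible on all modules.

*Step 3: arbitrary modules.* Let $y\in H_\nu(V)_\mu$. Choose $\Lambda$ orthogonal to $\alpha_i$ and large in the other coordinates. By Lemma 2.1(ii), some quotient $\bar Z$ of $\Delta(\Lambda)\otimes V$ has top layer $v_\Lambda\otimes V_d$, where $d$ is the degree of $w^{-1}\mu$. Let $\bar z$ be the image of $e_\Lambda^w*y$. Then $t_w\bar z=v_\Lambda\otimes t_wy$, and likewise for the rescaled $t_{ws}$. So Step 2 gives (i), with $x'$ in place of $x_\alpha$.

*Step 4: $x'=x_\alpha$.* Define $V,v,v',Y$ as in Section 2.3, using any pair $(\tilde w,j)$ with $\tilde w\alpha_j=\alpha$. By Step 1, $t_{\tilde w}$ is bijective on $Y\subset H_0(V\otimes V)$. By Step 3 so is $t_w$, because $W^S$ is connected by wall crossings.

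The weights $w^{-1}\operatorname{wt}v$ and $w^{-1}\operatorname{wt}v'$ form an $\alpha_i$-string of length two, so $t_w(Y)$ is a copy of $(\mathsf V\otimes\mathsf V)_0$. On it $\Omega=[2]-F_iE_i$, as one checks on the two eigenvectors over $\mathbb Q(q)$. By Proposition 3.1(ii), both $t_w\Psi(v\otimes v')$ and $t_{ws}\Psi(v'\otimes v)$ are unit multiples of $v_{+-}$. Since $t_w$ commutes with $\Omega$, statement $(\ast)$ gives $x'=x_\alpha$.

Thus $x_\alpha$ is independent of the choice, and all $a_\alpha(n)$ are invertible. Also $x_\alpha+x_{-\alpha}=\operatorname{tr}\Omega|_Y=[2]$.

Finally we prove (ii). Form $\bar z$ as in Step 3. Since $\nu\in P_0$, it is an $S$-singular vector of $\bar Z$. By (F3), $T_w^{-1}\bar z$ is $\alpha_i$-singular. It lies in the top layer, so it is singular for $G$. By Proposition 3.1(i) and naturality, $v_\Lambda\otimes t_wy=t_w\bar z$ is a unit multiple of it. ∎

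### 3.3. The Verma cocycle

Let $S=\emptyset$ and $k=\mathbb C$. Choose $q$ and a complex weight $\lambda$, and put $\chi_\alpha=q^{2(\lambda+\rho,\alpha)}$, where $\rho=\sum\varpi_i$. Assume that $q$ and the $\chi_{\alpha_i}$ are algebraically independent. Then $V\otimes M(\lambda+\nu)$ is naturally the direct sum of the modules $V_\mu\otimes M(\lambda+\nu+\mu)$, where $M(\cdot)$ denotes a Verma module [EV02, Section 2]. Transport of structure gives a 2-cocycle, which we call the *Verma cocycle*.

**Lemma 3.3.** *Its parameter is*
$$x_\alpha=\frac{q_\alpha\chi_\alpha-q_\alpha^{-1}}{\chi_\alpha-1}.\tag{3.4}$$

*Proof.* This is the computation of Young's seminormal form. On $V\otimes V\otimes M(\lambda)$, let $X_1$ and $X_2$ be the double braidings of the right and left copies of $V$ with everything to their right. Then $X_2=\check RX_1\check R$.

On a summand $M(\kappa+\mu)\subset V\otimes M(\kappa)$ with $\mu$ extremal, the double braiding is a fixed constant times $q^{2(\kappa+\rho,\mu)}$. So $X_1$ and $X_2$ are diagonal on $Y$, and at $v'\otimes v$ we have $X_2/X_1=\chi_\alpha^{-1}q_\alpha^{-2}q^{2(\varpi_i,\varpi_i)}$. The diagonal entry of $\check R^{-1}X_2=X_1\check R$ now reads
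$$1-q_\alpha x_\alpha=q_\alpha^2\chi_\alpha(1-q_\alpha^{-1}x_\alpha).$$
This is (3.4). ∎

**Lemma 3.4.** *Let $k$ be arbitrary, and suppose all $a_x(n)$ are invertible.*

*(i) On weight $m$ we have $A_{[2]-x}(-n)A_x(n)=(-1)^ma_x(n)/a_x(n+m)$. In particular $A_x(n)$ is invertible.*

*(ii) On $V_1\otimes\dots\otimes V_l$, with weights $\mu_1,\dots,\mu_l$, we have*
$$A_x(n)=u'\Big(\bigotimes_jA_x(n+\mu_{j+1}+\dots+\mu_l)\Big)u.$$
*Each homogeneous term of $u-1$ and $u'-1$ weakly raises every partial sum $\mu_1+\dots+\mu_j$, and strictly raises at least one.*

*Proof.* It suffices to treat lattices over the domain $\mathcal A[x,a_x(n)^{-1}]$. By Lemma 3.3, the Verma cocycle of $\mathfrak{sl}_2$ realizes the generic point of this ring.

Apply Proposition 3.2(i) in both directions. The product in (i) has the form $g(n+m)/g(n)$, and its value on $v_+$ determines it. Over the fraction field, (ii) follows as (3.3) did, by applying Proposition 3.1(ii) at each cut. This is a block Gauss decomposition whose middle factor is invertible over the ring. So $u$ and $u'$ are defined over the ring. ∎

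## 4. Gauss decompositions and uniqueness

### 4.1. The operator $J$

Fix a regular family $x$. Given a reduced word for $w\in W^S$ and $\nu\in P$, define $A_w(\nu)$ by $A_1=1$ and $A_{w's_i}(\nu)=A_{i,w'\alpha_i}(\nu)A_{w'}(\nu)$.

Let $\mathcal E=V_1\otimes\dots\otimes V_l$ with $l=2$ or $3$. Put
$$D_w=\bigotimes_jA_w(\nu+\mu_{j+1}+\dots+\mu_l),\qquad\hat A_w=D_w^{-1}A_w(\nu).$$
Grade $\mathcal E$ by $\mu_1$ if $l=2$, and by $\mu_1+\tau\mu_2$ with a fixed $0<\tau<1$ if $l=3$. Let $\beta_1,\dots,\beta_p$ be the positive roots whose walls the word crosses, in order. Lemma 3.4(ii) gives
$$\hat A_w=(u_{-\beta_p}u_{\beta_p})\cdots(u_{-\beta_1}u_{\beta_1}),\tag{4.1}$$
where $u_\beta-1$ shifts the grading by positive multiples of $\beta$.

For $\xi\in P\otimes\mathbb R$, let $\mathcal N(\xi)$ be the group of operators $u$ such that all shifts $\delta$ occurring in $u-1$ satisfy $(\xi,\delta)>0$. Call $\xi$ *generic* if it separates the grades of $\mathcal E$. For generic $\xi$ and any $\xi'$ we have
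$$\mathcal N(\xi')=\big(\mathcal N(\xi')\cap\mathcal N(-\xi)\big)\big(\mathcal N(\xi')\cap\mathcal N(\xi)\big),\tag{4.2}$$
because the underlying graded nilpotent algebra is the direct sum of the two corresponding subalgebras.

The next lemma adapts the usual argument for multiplying Bruhat cells.

**Lemma 4.1.** *Let $\xi\in C$ be generic. Suppose the segment from $\xi$ to $\xi'\in wC$ crosses the walls $\beta_1^\perp,\dots,\beta_p^\perp$ one at a time, in this order. Then $\hat A_w\in\mathcal N(\xi')\mathcal N(\xi)$.*

*Proof.* Parametrize the segment by $\xi_s$. The groups $\mathcal N_s=\mathcal N(\xi_s)\cap\mathcal N(-\xi)$ increase with $s$, because a linear function changes sign at most once. We show that the partial product in (4.1) at time $s$ lies in $\mathcal N_s\mathcal N(\xi)$.

Just before the wall $\beta^\perp$ we have $u_\beta\in\mathcal N(\xi_s)$, so $u_\beta\mathcal N_s\subset\mathcal N_s\mathcal N(\xi)$ by (4.2). Just after the wall we have $u_{-\beta}\in\mathcal N_s$. ∎

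Choose $\eta$ so that the ratios $(\eta,\alpha)/(\zeta,\alpha)$, $\alpha\in R^+\setminus R_S$, are distinct. For small $\epsilon>0$, the segment from $\zeta+\epsilon\eta$ to $-\zeta+\epsilon\eta$ determines a reduced word for $w^S$ which does not depend on $\epsilon$. We use this word for $A_{w^S}$.

Let $\mathcal E=V_1\otimes V_2$, and let $p_d$ be the projection onto $\mathcal E_d=(V_1)_d\otimes V_2$. By Lemma 4.1, $\hat A_{w^S}=u'u$, where $u$ preserves each $\mathcal E_{\ge d}$ and $u'$ preserves each $\mathcal E_{\le d}$. Therefore
$$\mathcal E^d:=\mathcal E_{\ge d}\cap\hat A_{w^S}^{-1}\mathcal E_{\le d}=u^{-1}\mathcal E_d .$$
These subspaces split the filtration $(\mathcal E_{\ge d})_d$. Let $\pi_d$ be the projections of this splitting, and put
$$J(\nu)=\sum_d\pi_dp_d.$$
Thus $J(\nu)$ sends $y\in\mathcal E_d$ to the unique element of $\mathcal E^d$ whose degree $d$ component is $y$. It is unipotent and natural, and it is defined over $\mathcal P_S$.

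### 4.2. The parameter is a complete invariant

Let $\Psi$ be a 2-cocycle with parameter $x$, and put $t=t_1$. For $\lambda\in P_0$, the space $H_\lambda(V)$ is the span of the $S$-singular vectors of $V$. By Proposition 3.2(ii), $t$ maps $V^{\rm inv}\subset H_\lambda(V)$ to $V^{\rm inv}$.

**Proposition 4.2.** *The following hold at every base $\lambda\in P_0$.*

*(i) $t\,\Psi_{V_1,V_2,k_\lambda}$ maps $\mathcal E_d^{\rm inv}$ into $\mathcal E^d$.*

*(ii) $t(y_1*y_2)=J(\lambda)(ty_1\otimes ty_2)$ for invariant $y_1,y_2$.*

*(iii) $t$ is an automorphism of $V^{\rm inv}$.*

*Proof.* (i) Apply Proposition 3.1(iii) with $(w,\xi)=(1,\zeta)$ and with $(w^S,-\zeta)$. By Proposition 3.2, $t_{w^S}$ is a unit multiple of $A_{w^S}(\lambda)t$ on each weight space.

(ii) Let $y_1$ have weight $\mu_1\in P_0$ and degree $d$. By (i) it suffices to show that $z=p_dt(y_1*y_2)-ty_1\otimes ty_2$ vanishes. This vector is invariant. Its $V_1$-weights lie in $\mu_1+\mathbb RS$ and are strictly above $\mu_1$.

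Suppose $z\ne0$, and let $\kappa$ be its lowest $V_1$-weight. The corresponding component is killed by $F_i^{(n)}\otimes1$ for $\alpha_i\in S$ and $n>0$. So $\kappa-\mu_1$ is an $S$-antidominant element of $\mathbb RS$, hence a non-positive combination of $S$. This contradicts $\kappa>\mu_1$.

(iii) We first prove injectivity over a field. Let $y\ne0$ be invariant of weight $\mu$, and view it as an injection $k\to M=(V\otimes k_{-\mu})_0$. For large $\Lambda\in P_0$, the dual surjection $M^*\to k$ induces a surjection
$$\Delta(\Lambda)^*\otimes\mathbb D(k_\Lambda\otimes M^*)\to\Delta(\Lambda)^*\otimes\Delta(\Lambda).$$
Let $V_0$ be the preimage of the coevaluation line. Projection onto the product of the bottom and top layers is an $L$-map $V_0\to M^*$. Up to a unit, it lifts the $G$-surjection $V_0\to k$.

Dualizing, we get a $G$-injection $k\to V'$ and an $L$-map $f\colon V\otimes k_\lambda\to V'\otimes k_{\lambda+\mu}$ such that $fy$ is induced by that injection. So $t(fy)\ne0$, by Proposition 3.1(i). By duality in the module category, $fy=(\mathrm{ev}\otimes1)(y*y')$ for some invariant $y'$ in $V^*\otimes V'$. Now (ii) forces $ty\ne0$.

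Let $k$ be arbitrary. On modules with weights in a fixed finite set, the functor $V\mapsto V^{\rm inv}_\mu$ is represented by a cyclic module $Z$. It is finitely generated over $k$ by the triangular decomposition. The map $t$ is induced by an endomorphism $\theta$ of $Z$.

If $\theta$ were not surjective, some $\operatorname{coker}\theta\otimes k/\mathfrak m$ would be non-zero, with $\mathfrak m$ maximal, and $t$ would kill its generator. This contradicts the field case. So $\theta$ is surjective, hence bijective. ∎

**Lemma 4.3.** *Let $\Psi,\Psi'$ be 2-cocycles. Suppose there are natural weight-preserving automorphisms of $V^{\rm inv}$, one for each base $\lambda\in P_0$, which preserve the unit and carry $*$ to $*'$. Then $\Psi$ and $\Psi'$ are equivalent.*

*Proof.* Duality identifies $\operatorname{Hom}_L(V\otimes k_\lambda,V'\otimes k_{\lambda'})$ with $H_{\lambda'}(V^*\otimes V')_{\lambda-\lambda'}$. Composition and the action of $\mathcal C_k$ are then expressed through $*$ and morphisms of $\mathcal C_k$, as in [Ost03]. So we obtain a module equivalence $\Theta$ fixing the objects $V\otimes k_\lambda$. It extends to their direct summands. It remains to show that $\Theta$ preserves degrees.

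Suppose $M$ has degree $d$ and $\Theta M$ has a non-zero singular vector of weight $\nu$ and degree $d'>d$. For suitable $\kappa\in P_0$, a dual Weyl module $V$ of $G$ has top layer $\Delta_S(\nu)^*\otimes k_\kappa$. Then $\operatorname{Hom}_L(k_\kappa,V\otimes\Theta M)\ne0$. But all degrees of $V\otimes M$ are below that of $\kappa$, a contradiction. For $d'<d$ use a bottom layer. ∎

**Theorem 4.4.** *Two 2-cocycles over $k$ are equivalent if and only if their parameters are equal.*

*Proof.* One direction was noted in Section 2.3. If the parameters are equal, then $t'^{-1}t$ satisfies the hypothesis of Lemma 4.3, by Proposition 4.2. ∎

### 4.3. Braid relations

For $w\in W$ and $i\ne j$, let $\beta_1=w\alpha_i$, $\beta_2=ws_i\alpha_j$, …, $\beta_m=w\alpha_j$, where $m$ is the order of $s_is_j$. Consider the identity, with $m$ factors on each side,
$$\cdots A_{j,\beta_2}(\nu)A_{i,\beta_1}(\nu)=\cdots A_{i,\beta_{m-1}}(\nu)A_{j,\beta_m}(\nu).\tag{4.3}$$
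It involves only a rank two subsystem. A regular family on all of $R$ *satisfies the braid relations* if (4.3) holds for all $\nu$ whenever the $\beta$'s are positive. In that case $A_w(\nu)$ does not depend on the reduced word.

**Lemma 4.5.** *Let $x=x(\Psi)$, and suppose $w\langle s_i,s_j\rangle\subset W^S$. Then (4.3) holds on $t_w(H_\nu(V))$. If $S=\emptyset$, then $x$ satisfies the braid relations.*

*Proof.* By Proposition 3.2, the two sides agree on $t_w(H_\nu(V)_\mu)$ up to a factor $g(\nu+\mu)/g(\nu)$. They agree exactly on each $v_\Lambda$, by (F3). So $g(\nu+w\Lambda)=g(\nu)$ for all dominant $\Lambda$, and $g$ is constant. If $S=\emptyset$, every $t_w$ is bijective by Propositions 4.2(iii) and 3.2. ∎

A triple product $V_1\otimes V_2\otimes V_3$ has two cuts. We mark the operators attached to them by $1|23$ and $12|3$.

**Proposition 4.6.** *Suppose $x$ extends to a regular family on all of $R$ which satisfies the braid relations. Then:*

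* **(G1)** *For $w\in W^S$, $A_w(\nu)$ does not depend on the reduced word.*
* **(G2)** *The projections $\pi_d^{1|23}$ and $\pi_{d'}^{12|3}$ commute.*
* **(G3)** *$J_{12|3}(\nu)-1\otimes J(\nu)$ strictly raises the weight in $V_1$, and $J_{1|23}(\nu)-J(\nu+\mu_3)\otimes1$ strictly lowers the weight in $V_3$.*

*Proof.* (G1) is clear. Let $w_0$ be the longest element of $W$, and let $l=2$ or $3$. Since any reduced word may be used, Lemma 4.1 gives $\hat A_{w_0}\in\mathcal N(-\xi')\mathcal N(\xi)$ for all generic $\xi,\xi'\in C$. Here we perturb an endpoint if needed, which does not change the groups.

Write $\hat A_{w_0}=u'u$ with $u'\in\mathcal N(-\xi)$ and $u\in\mathcal N(\xi)$. This factorization is unique. Since $\hat A_{w_0}$ also lies in $\mathcal N(-\xi)\mathcal N(\xi')$, equation (4.2) and uniqueness give $u\in\mathcal N(\xi')$. Similarly $u'\in\mathcal N(-\xi')$. So $\Gamma=u^{-1}$ does not depend on $\xi$.

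Let $l=3$. For fixed $u,u'$, the conditions $u\in\mathcal N(\xi)$ and $u'\in\mathcal N(-\xi)$ are open in $(\xi,\tau)$. So $\Gamma$ is locally constant in $\tau$, hence independent of it. Decomposing first at the cut $1|23$ gives
$$\hat A_{w_0}=u'_{2|3}u_{2|3}\,u'_{1|23}u_{1|23}=\big(u'_{2|3}\,u_{2|3}u'_{1|23}u_{2|3}^{-1}\big)\big(u_{2|3}u_{1|23}\big).$$
This is the factorization for $\tau$ near 0. The other cut gives the factorization for $\tau$ near 1. Therefore
$$\Gamma=\Gamma_{1|23}\,(1\otimes\Gamma_{2|3})=\Gamma_{12|3}\,\big(\Gamma_{1|2}(\nu+\mu_3)\otimes1\big).\tag{4.4}$$

The operator $\hat A_{w_0}$ is obtained from $\hat A_{w^S}$ by multiplying on the left by factors $u_{\pm\gamma}$ with $\gamma\in R_S$. These preserve degrees. Hence $\pi_d=\Gamma p_d\Gamma^{-1}$ for $l=2$. By (4.4), the same formula holds for $l=3$ at both cuts, with one and the same $\Gamma$. This proves (G2).

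Finally, $\Gamma_{1|23}-1$ strictly raises $\mu_1$, and $\Gamma_{12|3}-1$ strictly lowers $\mu_3$. So (4.4) gives (G3). ∎

Conditions (G1)–(G3) are identities between matrices over $\mathcal P_S$. They are preserved by ring homomorphisms, and they descend to any subring over which $x$ is regular.

## 5. Universal families of 2-cocycles

### 5.1. Construction of the 2-cocycles

Call a regular family *admissible* if the following hold at every base $\lambda\in P_0$.

* **(A1)** $J(\lambda)$ preserves $(V_1\otimes V_2)^{\rm inv}$. Hence so does $\pi_d=Jp_dJ^{-1}$.
* **(A2)** $\pi_d^{1|23}$ and $\pi_{d'}^{12|3}$ commute on $(V_1\otimes V_2\otimes V_3)^{\rm inv}$.
* **(A3)** For $z\in(V_1\otimes V_2)^{\rm inv}$ and dominant $\Lambda\in P_0$, with the cut always between $V_1$ and $V_2$,
$$J(\lambda)(v_\Lambda\otimes z)=v_\Lambda\otimes J(\lambda)z,\qquad J(\lambda+\Lambda)(z\otimes\bar v_\Lambda)=J(\lambda)z\otimes\bar v_\Lambda.$$

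**Proposition 5.1.** *An admissible family $x$ defines a 2-cocycle $\Psi_x$ such that $(\Psi_x)_{V_1,V_2,k_\lambda}=J(\lambda)$ on invariants. The matrix entries of $\Psi_x^{\pm1}$ on lattices are the values at $x$ of elements of $\mathcal P_S$ which do not depend on $k$ or $x$.*

*Proof.* By (A2), the operator $J$ for one cut preserves, on invariants, the degree filtration for any other cut.

Let $N,M$ be homogeneous $L$-modules. By Lemma 2.1 there are $\Lambda,\Lambda'\in P_0$, a $G$-module $\tilde N$ with top layer $k_\Lambda\otimes N$, and a $G$-module $\tilde M$ with bottom layer $M\otimes k_{-\Lambda'}$. By the preceding remark, $J(\Lambda')$ on $(\tilde N\otimes V_1)\otimes(V_2\otimes\tilde M)$ restricts to an automorphism
$$J[N,V_1|V_2,M]\quad\text{of}\quad(N\otimes V_1\otimes V_2\otimes M)^L.$$
By Lemma 2.1(i), it does not depend on $\tilde N,\tilde M$, and it is natural in all four arguments. Replacing $\tilde N$ by $\Delta(\Lambda'')\otimes\tilde N$, or $\tilde M$ by $\tilde M\otimes\bar\Delta(\Lambda'')$, and using (A3), we see that it does not depend on $\Lambda,\Lambda'$. Extend it additively to all $N,M$.

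Put $Z=V_1\otimes V_2\otimes M$. Taking $N$ dual to a lattice $N_0$, we obtain an automorphism of $\operatorname{Hom}_L(N_0,Z)$ which is natural in $N_0$. Apply it to a surjection $N_0\to Z$. By naturality and (F1), the resulting map kills the kernel of that surjection. So there is a unique $L$-automorphism $\Psi_{V_1,V_2,M}$ of $Z$ such that, for all lattices $N$,
$$1\otimes\Psi_{V_1,V_2,M}=J[N,V_1|V_2,M]\quad\text{on }(N\otimes Z)^L.\tag{5.1}$$
It is natural. It is the identity if $V_1$ or $V_2$ is $k$, because $J-1$ strictly changes the degree on each side of the cut. Taking $N$ and $M$ to be characters gives the asserted formula on invariants.

To prove (2.1) we may assume that $V_1$ is a lattice. Work on the invariants of $(\tilde N\otimes V_1)\otimes V_2\otimes(V_3\otimes\tilde M)$, and label its two cuts 1 and 2. Let $\operatorname{gr}_j$ denote the part of an operator which preserves the degree at cut $j$. Since $J_1$ preserves the filtration at cut 2,
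$$J_2\operatorname{gr}_2J_1=\sum_{d'}\pi^2_{d'}J_1p^2_{d'}=\sum_{d,d'}\pi^2_{d'}\pi^1_d\,p^1_dp^2_{d'}.$$
By (A2) the last sum is symmetric in the two cuts, so it also equals $J_1\operatorname{gr}_1J_2$.

For large $\Lambda$, Lemma 2.1(ii) gives a quotient of $\tilde N\otimes V_1$ in which $(N\otimes V_1)_{>d}$ vanishes and $(N\otimes V_1)_d$ is the top layer, up to the shift by $\Lambda$. Apply naturality of $J$ to this quotient and to its mirror. On $(N\otimes V_1\otimes V_2\otimes V_3\otimes M)^L$ we get
$$\operatorname{gr}_1J_2=J[N\otimes V_1,V_2|V_3,M],\qquad\operatorname{gr}_2J_1=J[N,V_1|V_2,V_3\otimes M].$$
By (5.1), the equality $J_2\operatorname{gr}_2J_1=J_1\operatorname{gr}_1J_2$ is exactly (2.1).

Finally, if $V_1,V_2,M$ are lattices, take $N$ dual to $Z$, and fix $\tilde N,\tilde M$ over $\mathcal A$. The matrices of $\Psi^{\pm1}$ are obtained by applying $J^{\pm1}$ to the coevaluation vector, and $J$ is defined over $\mathcal P_S$. ∎

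### 5.2. The moduli scheme

**Theorem 5.2.** *For every $\mathfrak g$ and $S$ there are a closed subscheme $\mathcal X_S\subset\operatorname{Spec}\mathcal P_S$ and a 2-cocycle $\Psi^{\rm univ}$ over $\mathcal O(\mathcal X_S)$ with the following property. For every commutative $\mathcal A$-algebra $k$, pulling back $\Psi^{\rm univ}$ gives a bijection*
$$\mathcal X_S(k)\longrightarrow\{\text{2-cocycles over }k\}/\text{equivalence}.$$
*Its inverse is $\Psi\mapsto x(\Psi)$.*

*Proof.* We first show that the parameter $x$ of any 2-cocycle $\Psi$ is admissible. By Proposition 4.2(i) and (iii), the automorphism $t\Psi$ of $(V_1\otimes V_2)^{\rm inv}$ conjugates $p_d$ into $\pi_d$. This gives (A1).

On a triple product, let $\theta$ be $t$ composed with the common value of the two sides of (2.1), for $M=k_\lambda$. The left side shows that $\theta$ conjugates $p_d^{12|3}$ into $\pi_d^{12|3}$ on invariants. The right side shows the same for the cut $1|23$. This gives (A2).

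For (A3), let $z\in\mathcal E^d$ be invariant, and write $z=ty$ with $y\in\Psi(\mathcal E_d^{\rm inv})$. Proposition 3.1(ii) gives
$$v_\Lambda\otimes z=t(e^1_\Lambda*y),\qquad z\otimes\bar v_\Lambda=t(y*t^{-1}\bar v_\Lambda).$$
Each of these is $\theta$ applied to a vector which is homogeneous in all three factors. So each lies in the corresponding summand of the splitting, which is (A3).

By Propositions 4.2 and 5.1, $t$ carries the product of $\Psi$ on invariants to that of $\Psi_x$. By Lemma 4.3, $\Psi_x$ is equivalent to $\Psi$. In particular $\Psi_x$ has parameter $x$.

Let $\mathfrak I$ be the intersection of the kernels of all homomorphisms $\mathcal P_S\to k$ given by parameters of 2-cocycles, and put $\mathcal X_S=\operatorname{Spec}\mathcal P_S/\mathfrak I$. Consider the matrices over $\mathcal P_S$ from Proposition 5.1. Modulo each of these kernels they form a 2-cocycle with the tautological parameter. This statement is a collection of polynomial identities, so it holds modulo $\mathfrak I$. We obtain $\Psi^{\rm univ}$.

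Its pull-back at $x\in\mathcal X_S(k)$ has parameter $x$, and every parameter lies in $\mathcal X_S(k)$. Theorem 4.4 finishes the proof. ∎

## 6. Equations of the moduli scheme

### 6.1. Arbitrary type

We add one condition to (G1)–(G3).

* **(G4)** For $\lambda\in P_0$ and $\gamma=w^S\alpha_j\in S$, the operator $A_{w^S}(\lambda)$ sends $\gamma$-invariant vectors to $\alpha_j$-invariant vectors.

**Lemma 6.1.** *A regular family satisfying (G1)–(G4) lies in $\mathcal X_S(k)$.*

*Proof.* (G2) and (G3) imply (A2) and (A3). By (G4) and (F3), the operator $\tilde A=(T_{w^S}\otimes T_{w^S})A_{w^S}(\lambda)$ preserves invariants. It differs from $\hat A_{w^S}$ by a degree-preserving left factor. Let $p$ be the projection onto $\mathcal E_{>d}$. Then $p\tilde Ap$ is invertible on $\mathcal E_{>d}$, and
$$Jy=y-(p\tilde Ap)^{-1}p\tilde Ay\qquad(y\in\mathcal E_d).$$
The inverse is a polynomial in $p\tilde Ap$, so (A1) holds. Thus $\Psi_x$ exists, and we must compute its parameter.

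Let $\alpha=w\alpha_i$ be positive, and use the notation of Section 2.3. Let $\kappa$ be the weight of $Y$. A vector $z\in Y$ defines an invariant in $\Delta_S(\kappa)^*\otimes V\otimes V$, whose coefficient at the lowest weight of the first factor is $z$. So (5.1) and (G3) give $\Psi_x=J(0)$ on $Y$.

By (G1) we may use a word for $w^S$ which passes through $w$ and $ws_i$. On $Y$, all factors of (4.1) other than $u_{\pm\alpha}$ are trivial. Hence $\hat A_w=1$ and $\hat A_{ws_i}=\hat A_{w^S}$ on $Y$. It follows that $A_wJ(v\otimes v')$ and $A_{ws_i}J(v'\otimes v)$ are unit multiples of $v_{+-}$. Since $A_w$ commutes with $\Omega$, statement $(\ast)$ gives $x_\alpha(\Psi_x)=x_\alpha$. ∎

**Theorem 6.2.** *In every type, $\mathcal X_\emptyset(k)$ is the set of regular families satisfying the braid relations (4.3).*

*Proof.* Combine Lemma 4.5, Proposition 4.6 and Lemma 6.1. Condition (G4) is empty. ∎

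Let $\chi$ be the character of $Q$ with $\chi_\gamma=q_\gamma^2$ for $\gamma\in S$, and with independent variables as its values on the other simple roots. Formula (3.4) defines a homomorphism $\mathcal P_S\to\mathbb Q(q,\chi)$. Denote its image by $\mathcal R_S$.

**Theorem 6.3.** *In every type, $\operatorname{Spec}\mathcal R_S\subset\mathcal X_S$.*

*Proof.* First let all $\chi_{\alpha_i}$ be independent. By Lemmas 3.3 and 4.5, the family (3.4) satisfies the braid relations, so (G1)–(G3) hold. These conditions involve only roots outside $R_S$. So they survive the specialization $\chi_\gamma=q_\gamma^2$, and they hold over $\mathcal R_S$.

For (G4), let $\gamma=\alpha_i=w^S\alpha_j$. The equality $s_iw^S=w^Ss_j$ gives
$$A_{w^S}(\lambda)\,A_{i,\gamma}(\lambda)^{-1}=A_{j,\gamma}(\lambda)^{-1}A',$$
where $A'$ involves only roots outside $R_S$. Restrict this identity to weights orthogonal to $\gamma$. By Lemma 3.4(i), both inverses are then given by the functional $(\mathsf{cb})^m\mapsto(-1)^m/a_\gamma(m)$.

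At $\chi_\gamma=q_\gamma^2$ this becomes $(-1)^m/[m+1]$. This is the Haar functional [KS97, Section 4.2], which acts as the projection onto invariants. So (G4) holds over the fraction field of $\mathcal R_S$.

By (F1), every $\gamma$-invariant vector is the image of a $\gamma$-invariant vector defined over $\mathcal A$ in a lattice. So (G4) holds over every $\mathcal R_S$-algebra, and Lemma 6.1 applies. ∎

**Remark 6.4.** On the dense torus in $X_{L_S\backslash G}$, the cocycle of [Hos24] is that of ordinary generalized Verma modules. The computation in Lemma 3.3 applies to those modules. It gives the parameter (3.4), with $q=e^h$ and
$$\chi_\alpha=q^{2(\rho,\alpha)}\,\frac{\varphi_\alpha+1}{\varphi_\alpha-1}.$$
The resulting $x_\alpha$ lies in $\mathcal O(X_{L_S\backslash G})[[h]]$ and equals $1+\tfrac12(\alpha,\alpha)\varphi_\alpha h+O(h^2)$. By density it is the parameter everywhere. So Hoshino's family is equivalent to the pull-back of $\Psi^{\rm univ}$ at this point.

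### 6.2. Simply laced types

**Theorem 6.5.** *Let $\mathfrak g$ be simply laced. For every $S$ and $k$, the set $\mathcal X_S(k)$ consists of the families satisfying conditions (1), (2) and (3) of the Introduction.*

*Proof.* Consider the algebra $k[\sigma]/(\sigma^2-[2]\sigma+1)$, with the involution $\bar\sigma=\sigma^{-1}$. Let $\ell$ be the linear form with $\ell(\sigma^n)=[n]$. Its kernel is $k$. Put $c_\alpha=x_\alpha-\sigma^{-1}$, so that $a_\alpha(n)=\ell(c_\alpha\sigma^n)$ and $c_{-\alpha}=-\bar c_\alpha$. Relations (2) and (3) become
$$c_\alpha c_\beta c_{-\alpha-\beta}\in k,\qquad c_{\alpha+\gamma}\in k^\times\sigma c_\alpha.$$
Relation (3) implies $c_{w\alpha}\in k^\times\sigma^{\operatorname{ht}(w\alpha-\alpha)}c_\alpha$ for all $w\in W_S$. So, given (3), relation (2) depends only on the $W_S$-orbit of the $A_2$-subsystem spanned by $\alpha$ and $\beta$.

*Necessity.* For adjacent $i,j$, consider the weight space of $\varpi_i+\varpi_j-\alpha_i-\alpha_j$ in $\Delta(\varpi_i)\otimes\Delta(\varpi_j)$. On it the operators $\Pi_i=F_iE_i$ and $\Pi_j=F_jE_j$ satisfy
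$$\Pi_i^2=[2]\Pi_i,\qquad\Pi_i\Pi_j\Pi_i=\Pi_i,$$
and the same relations with $i,j$ exchanged. By (3.2), $A_{i,\alpha}(0)=1+r_\alpha\Pi_i$ there, where $r_\alpha=r_\alpha(0)=-1/x_{-\alpha}$. The vector $z=v_{\varpi_i}\otimes F_iF_jv_{\varpi_j}$ satisfies $\Pi_jz=0$, and $\Pi_iz$ has an invertible coordinate.

Let $\gamma\in S$ and $\alpha,\alpha+\gamma\in R\setminus R_S$. There is a generic point of $\{\alpha,\gamma\}^\perp$ which is positive on $S\setminus\{\gamma\}$. An adjacent chamber gives $w\in W^S$ with $w\alpha_i=\alpha$ and $w\alpha_j=\gamma$. Then $w'=ws_is_j$ lies in $W^S$, and $w'\alpha_i=\gamma$.

At base 0, the vector $t_w(e^w_{\varpi_i}*e^{w'}_{\varpi_j})$ is a unit multiple of $z$. Both parts of Proposition 3.2 now give
$$0=\Pi_i(1+r_{\alpha+\gamma}\Pi_j)(1+r_\alpha\Pi_i)z=(1+[2]r_\alpha+r_\alpha r_{\alpha+\gamma})\,\Pi_iz.$$
This is (3) for the root $-\alpha-\gamma$.

Next let $\alpha,\beta,\alpha+\beta\notin R_S$. After applying an element of $W_S$, a generic point of $\{\alpha,\beta\}^\perp$ is positive on $S$. So there is $w$ with $w\alpha_i=\alpha$, $w\alpha_j=\beta$ and $w\langle s_i,s_j\rangle\subset W^S$.

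For $w',w''$ in this coset, the vectors $t_w(e^{w'}_{\varpi_i})$ and $t_w(e^{w''}_{\varpi_j})$ generate their extremal weight spaces. By Proposition 3.1(ii), the image of $t_w$ therefore contains the weight space above. Lemma 4.5 gives
$$(1+r_\beta\Pi_i)(1+r_{\alpha+\beta}\Pi_j)(1+r_\alpha\Pi_i)=(1+r_\alpha\Pi_j)(1+r_{\alpha+\beta}\Pi_i)(1+r_\beta\Pi_j).$$
The difference of the two sides is
$$(r_\alpha+r_\beta+[2]r_\alpha r_\beta+r_\alpha r_\beta r_{\alpha+\beta}-r_{\alpha+\beta})(\Pi_i-\Pi_j).$$
Applying it to $z$ shows that the scalar vanishes. This is (2) for $-\alpha,-\beta$.

*Sufficiency.* We first note that a regular family on all of $R$ satisfying (2) satisfies the braid relations. For orthogonal simple roots the two operators commute. For $A_2$, relation (2) is linear in $x_{\alpha+\beta}$ with coprime coefficients, so it defines a domain with fraction field $\mathbb Q(q,x_\alpha,x_\beta)$. The Verma cocycle of $\mathfrak{sl}_3$ realizes its generic point. So (4.3) holds at every regular solution.

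Now let $x$ satisfy (1)–(3). For $\gamma\in R_S^+$ put $c_\gamma=\sigma^{\operatorname{ht}\gamma}$. Then $c_\alpha c_\beta\bar c_{\alpha+\beta}\in k$ whenever $\alpha,\beta,\alpha+\beta\in R^+$. The new sequences $\ell(c_\gamma\sigma^n)$ are not invertible, so we deform them.

Let $k'$ be the localization of $k[z_1,z_2,\dots]$, with one variable for each simple root, at the polynomials with invertible constant term. For a positive root $\alpha=\sum n_i\alpha_i$ put
$$c'_\alpha=c_\alpha\prod_i(1+z_i\sigma)^{n_i},\qquad a'_\alpha(n)=\ell(c'_\alpha\sigma^n).$$
We still have $c'_\alpha c'_\beta\bar c'_{\alpha+\beta}\in k'$.

For $\alpha\notin R_S$, the element $a'_\alpha(n)$ is a unit of $k'$. For $\alpha\in R_S^+$, put $m=n+\operatorname{ht}\alpha$. The polynomial $a'_\alpha(n)$ has constant term $[m]$ and linear coefficients $n_i[m+1]$. These generate the unit ideal, so $a'_\alpha(n)$ is not a zero divisor, by McCoy's theorem.

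Inverting these elements gives a ring $k''\supset k'$. Over $k''$, the family $x'_\alpha=a'_\alpha(1)/a'_\alpha(0)$ is regular on all of $R$ and satisfies (2). By Proposition 4.6, conditions (G1)–(G3) hold over $k''$. They descend to $k'$, and setting $z_i=0$ gives them for $x$.

It remains to check (G4). Join the facets of $C$ and $w^SC$ lying in $\gamma^\perp$ by a generic segment, and push it slightly to the positive side of $\gamma^\perp$. This gives a reduced word for $w^S$, divided into pieces which begin and end at chambers having $\gamma^\perp$ as a wall. There are two kinds of pieces.

* A piece may cross a single wall $\alpha^\perp$ with $\alpha\perp\gamma$. Its operator commutes with the rank one subalgebra corresponding to $\gamma$.
* A piece may cross $\alpha^\perp$ and then $(\alpha+\gamma)^\perp$. By (3), its parameters form a point of the ring $\mathcal R_{\{\gamma\}}=\mathcal A[x_\alpha,a_\alpha(n)^{-1}]$ of $\mathfrak{sl}_3$. For such points (G4) was established in the proof of Theorem 6.3.

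So each piece carries invariant vectors to invariant vectors. By (G1), condition (G4) follows, and Lemma 6.1 applies. ∎

**Remark 6.6.** If $q-q^{-1}$ is invertible, put $x_\alpha=q^{-1}+(q-q^{-1})\psi_\alpha$. Then (2) becomes the relation $\psi_\alpha\psi_\beta=\psi_{\alpha+\beta}(\psi_\alpha+\psi_\beta-1)$ of [Hos24], which is Donin's relation for $\varphi_\alpha=2\psi_\alpha-1$. At $q=1$, put instead $x_\alpha=1+u_\alpha$. Then (2) becomes $u_\alpha u_\beta=u_{\alpha+\beta}(u_\alpha+u_\beta)$, and regularity requires all $1+nu_\alpha$ to be invertible. The coordinates $\psi_\alpha$ reach only the point $u=0$ of this fibre, so the variety $X_{L_S\backslash G}$ does not suffice as a base over $\mathcal A$.
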